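\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\Case}[2]{\par\bigskip\noindent\textbf{\large Case #1}. #2\par\nopagebreak\medskip}

\begin{document}

\title{Isospectral spherical 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Around 1980 Ikeda and Yamamoto proved that a spherical 3-manifold is determined, among spherical 3-manifolds, by its Laplace spectrum. Bari and Hunsicker proved the same for orbifold lens spaces. In this paper we solve the inverse spectral problem for all spherical 3-orbifolds, orientable or not. The isospectral non-isometric pairs form seven infinite families and eleven isolated pairs, and there are no isospectral triples. It follows that the largest volume of an isospectral pair of spherical $d$-orbifolds is $\mathrm{vol}(S^d)/8$ also in the two open dimensions $d=3,4$.
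\end{abstract}

\maketitle

\section{Introduction}

Quotients of round spheres are a classical testing ground for the question of how much geometry can be recovered from the spectrum of the Laplacian.

A spherical $d$-orbifold is the quotient $S^d/G$ of the unit sphere by a finite subgroup $G$ of $\Or(d+1)$. Two such quotients are isometric exactly when the groups are conjugate. The spectrum of $S^d/G$ is the spectrum of the Laplacian on $G$-invariant functions, and two orbifolds are isospectral if their eigenvalues agree, with multiplicities. In algebraic terms this means that the two groups have the same Molien series.

In dimension two the spectrum determines a spherical orbifold \cite{DGGW}, while isospectral pairs exist in every dimension $d\geq5$ (\cite{I2}, \cite{RSW}). In dimension three, isospectral spherical manifolds are isometric by the work of Ikeda and Yamamoto (\cite{IY}, \cite{Y}, \cite{I1}). Bari and Hunsicker \cite{BH} obtained the same conclusion for the quotients by cyclic subgroups of $\SO(4)$, and V\'asquez \cite{V} proved that almost conjugate subgroups of $\mathrm{Spin}(4)$ are conjugate.

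Lauret \cite[Section 4]{La} conjectured that there are no isospectral pairs of spherical orbifolds for $d\leq4$, and the question is recorded as open in \cite{AL}. In fact some pairs are implicit in older work. B\'erard and Besson \cite{BB} (see also Urakawa \cite{U}) found three pairs of isospectral spherical tetrahedra, coming from reflection groups with equal degrees. Regarded as orbifolds, these tetrahedra and their orientable double covers give six pairs. So the problem is to find all the pairs. For flat 3-manifolds the analogous problem was solved by Rossetti and Conway \cite{RC}.

In this paper we solve it for spherical 3-orbifolds. \emph{There are exactly seven infinite families of isospectral non-isometric pairs and eleven further pairs; every other spherical 3-orbifold is determined by its spectrum among spherical 3-orbifolds.} The pairs are listed in Table~\ref{pairs} and the precise statement is Theorem~\ref{main}. To our knowledge all of them are new, except for the six just mentioned.

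We describe the groups as in the paper of Mecchia and Seppi \cite{MS} on Seifert invariants. They read the Euler number of $S^3/G$ from the two projections of $G$ and their kernels, and they reduce the remaining computations to abelian groups. We show that the spectrum determines those kernels. After this only a few possibilities remain for a group, unless it is abelian or generalized dihedral, and in that case the problem becomes one about plane lattices.

In Section~\ref{groups} we fix the notation for the groups and state the classification. In Section~\ref{invariants} we extract invariants from the spectrum. Sections~\ref{reducible} and~\ref{irreducible} treat the reducible and the irreducible subgroups of $\SO(4)$; the theorem on cyclic groups quoted above is used in Lemma~\ref{lattice1}. Section~\ref{nonorientable} deals with non-orientable orbifolds and completes the proof.

In Subsection~\ref{last} we draw three consequences. We answer, for $d=3,4$, the question of Lauret and Linowitz \cite{LL} on the largest volume of an isospectral pair; for $d\geq5$ this was done by \'Alzaga and Lauret \cite{AL}. We show that the spectrum determines the underlying space of an orientable spherical 3-orbifold. Finally we classify the pairs that are isospectral on 1-forms.

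\section{Finite subgroups of $\Or(4)$ and the isospectral pairs}\label{groups}

We write the points of $\R^4$ as quaternions $h=z_1+z_2j$. For unit quaternions $p,q$ put $\Phi(p,q)h=phq^{-1}$, and let $\sigma(h)=\bar h$. The map $\Phi$ identifies $\SO(4)/\{\pm1\}$ with $\SO(3)\times\SO(3)$, and conjugation by $\sigma$ exchanges the factors. A unit quaternion will also denote its image in $\SO(3)$. Conjugacy of subgroups of $\Or(4)$ is always meant in $\Or(4)$.

The finite subgroups of $\SO(3)$ are, up to conjugacy, the cyclic groups $C_n$, the dihedral groups $D_n$ of order $2n$, and the polyhedral groups $T$, $O$, $I$. Their normalizers in $\SO(3)$ are
\begin{gather*}
N(C_n)=\Or(2)\ \ (n\geq2),\qquad N(D_n)=D_{2n}\ \ (n\geq3),\\
N(D_2)=N(T)=N(O)=O,\qquad N(I)=I,
\end{gather*}
and $O/D_2$ is the symmetric group $S_3$.

Let $H$ be a finite subgroup of $\SO(4)$ and $\bar H$ its image in $\SO(3)\times\SO(3)$. Let $L,R$ be the projections of $\bar H$ to the factors, and let the \emph{kernels} $L_K,R_K$ be its intersections with the factors. The group $Q=\bar H/(L_K\times R_K)$ is the graph of an isomorphism $L/L_K\to R/R_K$, and these data determine $\pm H$. When the choice of the isomorphism is immaterial we write $\pm H=[L/L_K,R/R_K]$. This is the description of \cite{DV} and \cite[Section 2]{MS}, except that our $L$ and $R$ lie in $\SO(3)$ and not in $S^3$.

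\begin{remark}\label{odd}
If $-1\notin H$, both kernels are cyclic of odd order. Indeed, a lift of an involution in a kernel has square $-1$.
\end{remark}

We regard $\SO(3)$ also as the subgroup of $\SO(4)$ fixing $1$; its image in $\SO(3)\times\SO(3)$ is the diagonal. We denote by $W(X)$ the reflection group of type $X$, and by $W^+(X)$ its orientation-preserving subgroup.

\begin{Lemma}\label{diagonal}
Suppose that the kernels of $H$ are trivial and that $L$ is $C_1$, $D_2$, $T$, $O$ or $I$. Then $H$ is conjugate to one of
$$L,\quad \pm L,\quad W^+(A_3\times A_1),\quad W^+(A_4),\quad \pm W^+(A_4).$$
Only the last two act irreducibly on $\R^4$.
\end{Lemma}

\begin{proof}
We may assume that $\bar H$ is the graph of an automorphism of $L$. Apart from one outer class for $L=I$, all automorphisms are induced by $N(L)$, and for these $\pm H$ is conjugate to $\pm L$. The complements of $\{\pm1\}$ in $\pm L$ are the groups $\{\chi(g)g\}$, with $\chi:L\to\{\pm1\}$ a character. A non-trivial $\chi$ exists only for $L=D_2$, where it gives a conjugate of $D_2$, and for $L=O$, where it gives $W^+(A_3\times A_1)$. The group $W^+(A_4)\cong I$ is irreducible, and its kernels are trivial by Remark~\ref{odd} and simplicity. So it realizes the outer class. Being perfect, it is the only complement of $\{\pm1\}$ in $\pm W^+(A_4)$.
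\end{proof}

Let $\TT$ be the torus of the maps $(\alpha,\beta):(z_1,z_2)\mapsto(\alpha z_1,\beta z_2)$ with $|\alpha|=|\beta|=1$. Its normalizer is generated by $\TT$ and the maps
$$\iota(z_1,z_2)=(\bar z_1,\bar z_2),\quad \rho_{\alpha,\beta}(z_1,z_2)=(\alpha z_1,\beta\bar z_2),\quad \kappa(z_1,z_2)=(z_2,\bar z_1).$$
The quotient of the normalizer by $\TT$ is dihedral of order 8, and $\kappa^2=\iota$. Since $\iota$ and $\kappa$ centralize only finitely many elements of $\TT$, each of the cosets $\TT\iota$ and $\TT\kappa$ is a single orbit under conjugation by $\TT$. For a finite subgroup $A$ of $\TT$ let $\Dih(A)=\langle A,\iota\rangle$ be the generalized dihedral group. We put
$$Z_{m,n}=\{(\alpha,\beta)\mid\alpha^m=\beta^n=1\},\qquad Y_{m,n}=\{(\alpha,\beta)\mid\alpha^m=\beta^n=\pm1\}.$$

An \emph{extension} of $H$ is a subgroup $G$ of $\Or(4)$ with $G\neq H=G\cap\SO(4)$. Every $g\in G\setminus H$ has eigenvalues $1,-1,\lambda_g,\bar\lambda_g$. The \emph{angle measure} of $G$ is the probability measure on the unit circle
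$$\nu_G=\frac1{|G|}\sum_{g\in G\setminus H}(\delta_{\lambda_g}+\delta_{\bar\lambda_g}).$$
The number of reflections in $G$ is $|H|\,\nu_G(\{1\})$. We denote by $U_n$ and $V_n$ the uniform probability measures on the solutions of $\lambda^n=1$ and of $\lambda^n=-1$. Thus $U_n+V_n=2U_{2n}$.

\begin{table}[htb]
\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $H_1$ & $H_2$ & order & angle measures\\
\hline
1. & $Z_{2m,2m}$ & $\Dih(Y_{m,m})$ & $4m^2$ & $U_{2m}$\\
2. & $Z_{m,2m}$ & $\Dih(Z_{m,m})$ & $2m^2$ & $U_m,\ V_m,\ U_{2m}$\\
3. & $[C_{2m}/C_m,D_{2m}/D_m]$ & $[D_m/C_m,D_{2m}/D_m]$ & $8m^2$ & none\\
4. & $[C_4/C_2,O/T]$ & $[D_2/C_2,O/T]$ & $96$ & none\\
5. & $Z_{4,6}$ & $\pm T$ & $24$ & $U_4,\ U_6$\\
6. & $\Dih(Z_{3,4})$ & $W^+(A_3\times A_1)$ & $24$ & $\frac{U_3+U_4}2,\ \frac{V_3+U_4}2$\\
7. & $\Dih(Z_{4,6})$ & $W^+(B_3\times A_1)=\pm O$ & $48$ & $\frac{U_4+U_6}2$\\
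8. & $\Dih(Z_{6,10})$ & $W^+(H_3\times A_1)=\pm I$ & $120$ & $\frac{U_6+U_{10}}2$\\
\hline
\end{tabular}
\medskip
\caption{The isospectral pairs ($m\geq2$).}\label{pairs}
\end{table}

\begin{Theorem}\label{main}
Let $G_1,G_2$ be finite subgroups of $\Or(4)$. The orbifolds $S^3/G_1$ and $S^3/G_2$ are isospectral and not isometric if and only if, after conjugating and possibly exchanging the groups, one of the following holds for some row of Table~\ref{pairs}:
\begin{enumerate}
\item $G_1=H_1$ and $G_2=H_2$;
\item $G_1,G_2$ are extensions of $H_1,H_2$, and $\nu_{G_1}=\nu_{G_2}$ is one of the measures in the last column.
\end{enumerate}
For every listed measure, each of $H_1,H_2$ has exactly one extension with that measure, up to conjugacy. No three pairwise non-isometric spherical 3-orbifolds are isospectral.
\end{Theorem}

The tetrahedra of \cite{BB} correspond to the first measure in rows 6, 7 and 8. All the extensions are described explicitly in Section~\ref{nonorientable}.

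\section{Spectral invariants}\label{invariants}

Let $\HH_k$ be the space of harmonic polynomials on $\R^4$, homogeneous of degree $k$. The eigenvalue $k(k+2)$ of $S^3/G$ has multiplicity $\dim\HH_k^G$, and there are no other eigenvalues. By Molien's formula (see \cite{I1}),
$$\sum_{k\geq0}\dim\HH_k^G\,t^k=(1-t^2)M_G(t),\qquad M_G(t)=\frac1{|G|}\sum_{g\in G}\frac1{\det(1-tg)}.$$
We call two groups isospectral if they have the same series $M_G$.

\begin{Proposition}\label{basic}
\begin{enumerate}
\item $M_G$ determines $|G|$, and whether $G$ fixes a non-zero vector, is irreducible on $\R^4$, or lies in $\SO(4)$.
\item $M_G$ determines $M_{\pm G}$, and whether $-1\in G$.
\item Extensions $G,G'$ of $H,H'$ are isospectral if and only if $H,H'$ are isospectral and $\nu_G=\nu_{G'}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The limit of $(1-t)^4M_G(t)$ at $t=1$ is $1/|G|$. The coefficients of $t$ and $t^2$ count the invariant linear and quadratic forms, and the latter equals 1 exactly when $G$ is irreducible. The series $M_{\pm G}$ is the even part of $M_G$, and $-1\in G$ if and only if $|{\pm G}|=|G|$.

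From $\det(1-t^{-1}g)=t^{-4}\det g\,\det(1-tg)$ we get
\begin{equation}\label{split}
M_G(t)\pm t^{-4}M_G(1/t)=\frac2{|G|}\sum_{\det g=\pm1}\frac1{\det(1-tg)}.
\end{equation}
With the minus sign this vanishes if and only if $G\subset\SO(4)$, as one sees at $t=0$. If $G$ is an extension of $H$, the plus sign gives $M_H$, and the minus sign gives
$$\frac1{(1-t^2)^2}\sum_{k\in\Z}t^{|k|}\int\lambda^k\,d\nu_G(\lambda).$$
A measure on the circle is determined by its Fourier coefficients, which are even in $k$ here. This proves (3).
\end{proof}

Let $\VV_l$ be the irreducible representation of $\SO(3)$ of dimension $2l+1$. Its character at a rotation of angle $\theta$ is $\chi_l(\theta)=\sin((2l+1)\theta/2)/\sin(\theta/2)$. Since $\HH_{2l}\cong\VV_l\otimes\VV_l$, for $H\subset\SO(4)$ we have
\begin{equation}\label{mult}
m_H(l):=\dim\HH_{2l}^H=\frac1{|\bar H|}\sum_{(g_1,g_2)\in\bar H}\chi_l(g_1)\chi_l(g_2).
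\end{equation}
If $-1\in H$, these numbers give the whole spectrum. If $|Q|=2$, then
\begin{equation}\label{indextwo}
2m_H(l)=\dim\VV_l^{L_K}\dim\VV_l^{R_K}+\tau_{L/L_K}(l)\,\tau_{R/R_K}(l),
\end{equation}
where $\tau_{L/L_K}(l)$ is the mean of $\chi_l$ on $L\setminus L_K$. Putting $s_n(l)=(-1)^{\lfloor l/n\rfloor}$, we have
\begin{equation}\label{tau}
\begin{aligned}
\tau_{C_{2n}/C_n}&=s_n,&\qquad \tau_{D_{2n}/D_n}&=(s_1+s_n)/2,\\
\tau_{D_n/C_n}&=s_1,& \tau_{O/T}&=(s_1+s_2)/2.
\end{aligned}
\end{equation}
Indeed, the trace of a generator of $C_{2n}$ on $\VV_l^{C_n}$ is $\sum_{|k|\leq l/n}(-1)^k=s_n(l)$, and $\chi_l(\pi)=s_1(l)$. The set $D_{2n}\setminus D_n$ consists of $C_{2n}\setminus C_n$ and $n$ half-turns, and $O\setminus T$ consists of six quarter-turns and six half-turns.

\begin{Proposition}\label{kernels}
For $H\subset\SO(4)$, the spectrum of $S^3/H$ determines $|Q|$ and the unordered pair of conjugacy classes $\{L_K,R_K\}$.
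\end{Proposition}

\begin{proof}
We know $|\bar H|=|L_K||R_K||Q|$ by Proposition~\ref{basic}, so it suffices to find the kernels. By \eqref{mult},
$$|\bar H|\,m_H(l)=(2l+1)^2+(2l+1)f_1(l)+f_0(l),$$
where $f_0,f_1$ are periodic and $f_1(l)$ is the sum of $\chi_l$ over the non-trivial elements of $L_K$ and of $R_K$. Hence $f_1$ is determined. The sequences $l\mapsto\chi_l(\theta)$ with $0<\theta\leq\pi$ are linearly independent. So we know how many rotations of each angle the two kernels contain together. Call \emph{order} of an axis the order of the group of rotations about it. An axis carries a rotation of angle $2\pi/d$ if and only if $d$ divides its order; it then carries two if $d\geq3$ and one if $d=2$. By descending induction we know the total number of axes of each order $n\geq2$.

The group $I$ has $6,10,15$ axes of orders $5,3,2$. The group $O$ has $3,4,6$ axes of orders $4,3,2$, and $T$ has $4,3$ axes of orders $3,2$. Two cyclic or dihedral groups have together at most two axes of order greater than 2. So the axes of orders 5, 4 and 3, in turn, tell us how many of the kernels are $I$, $O$ and $T$. If one kernel is polyhedral, the remaining axes determine the other.

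Suppose that neither is polyhedral. For $n\geq3$, the groups $C_n$ and $D_n$ have one axis of order $n$ and respectively $0$ and $n$ axes of order 2. The groups $C_1,C_2,D_2$ have $0,1,3$ axes, all of order 2. Therefore the total number of axes of order 2 is:
\begin{itemize}
\item $0$, $a$, $b$ or $a+b$, if there are two axes of orders $a,b\geq3$;
\item $0$, $1$, $3$, $a$, $a+1$ or $a+3$, if there is one axis of order $a\geq3$;
\item $0$, $1$, $2$, $3$, $4$ or $6$ otherwise.
\end{itemize}
This number determines the unordered pair, except that it does not separate $\{C_3,D_2\}$ from $\{C_1,D_3\}$. For the second pair $|Q|\leq2$, so equality of the orders leaves only the groups $[C_3/C_3,D_2/D_2]$ and $[C_2/C_1,D_6/D_3]$. For the first $m_H(2)=1\cdot2=2$. For the second $m_H(2)=(5+1)/2=3$ by \eqref{indextwo}.
\end{proof}

\begin{remark}
If $-1\in H$ and $L$ is cyclic, the Hopf fibration induces a Seifert fibration of $S^3/H$ over $S^2/R$, with Euler number $-2|L_K|/(|R_K||Q|)$; see \cite[Theorem 2]{MS}. Thus the spectrum gives the degrees from which the Euler number is computed, up to the exchange of the two factors.
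\end{remark}

\section{The quotient of $S^3$ by a reducible group}\label{reducible}

Let $H\subset\SO(4)$ be reducible. If $H$ preserves a plane, it is conjugate to $A$ or to $\Dih(A)$ for some $A\subset\TT$. Otherwise it preserves a line and is irreducible on the orthogonal complement. The first possibility requires two lemmas on lattices.

We attach to the character $\alpha^x\beta^y$ of $\TT$ the point $(p,q)=(x+y,y-x)$. The characters then form the lattice $\XX=\{(p,q)\in\Z^2\mid p\equiv q \bmod 2\}$, on which the normalizer of $\TT$ acts by the eight symmetries of the square. Put $\|(p,q)\|=\max(|p|,|q|)$, which equals $|x|+|y|$. For a lattice $\Lambda\subset\Z^2$, always of rank two, let
$$\theta_\Lambda(t)=\sum_{v\in\Lambda}t^{\|v\|}.$$
The growth of the coefficients determines the covolume of $\Lambda$. Let $\Lambda_A\subset\XX$ be the lattice of the characters trivial on $A$. Then
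\begin{equation}\label{theta}
M_A=\frac{\theta_{\Lambda_A}}{(1-t^2)^2},\qquad M_{\Dih(A)}=\frac{\theta_{\Lambda_A}+1}{2(1-t^2)^2}.
\end{equation}
The first formula (compare \cite{LMR}) follows by counting the invariant monomials in $z_1,\bar z_1,z_2,\bar z_2$. The second holds because the elements of $A\iota$ have eigenvalues $1,1,-1,-1$. In particular
\begin{equation}\label{product}
\begin{aligned}
M_{Z_{m,n}}&=\frac{(1+t^m)(1+t^n)}{(1-t^2)^2(1-t^m)(1-t^n)},\\
M_{\Dih(Z_{m,n})}&=\frac{1+t^{m+n}}{(1-t^2)^2(1-t^m)(1-t^n)}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{lattice1}
If $\theta_\Lambda=\theta_{\Lambda'}$, a symmetry of the square maps $\Lambda$ to $\Lambda'$.
\end{Lemma}

\begin{proof}
We reduce to the following known theorem: \emph{isospectral finite cyclic subgroups of $\SO(4)$ are conjugate in $\Or(4)$} (\cite{IY} and \cite{Y} for free actions, \cite[Theorem 3.1]{BH} in general).

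The vectors of $\Lambda$ in any open cone generate $\Lambda$. Applying this to the cones $p>|q|$ and $q>|p|$, we see that the greatest common divisor of all the lengths equals that of all the coordinates. After rescaling, we may assume that it is 1 for both lattices. The image of $\Lambda$ in $(\Z/2)^2$ is then non-zero, and it is the whole group if and only if the covolume is odd. If the image is generated by $(1,1)$, the vectors of odd length have asymptotic density $1/2$ in $\Lambda$. If it is generated by $(1,0)$ or $(0,1)$, their density is $1/4$. Hence $\Lambda\subset\XX$ if and only if $\Lambda'\subset\XX$. If neither lies in $\XX$, we double both.

Now both lattices lie in $\XX$, and neither lies in $h\XX$ with $h>1$. So they correspond to isospectral cyclic subgroups of $\TT$, which are conjugate by the theorem quoted. Finally, conjugate subgroups of $\TT$ are conjugate under the normalizer of $\TT$, by the conjugacy of maximal tori in their centralizers.
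\end{proof}

\begin{Lemma}\label{lattice2}
If $\theta_\Lambda+1=2\theta_{\Lambda'}$, then $\Lambda=a\Z^2$ or $\Lambda=a\XX$ for some $a\geq1$.
\end{Lemma}

\begin{proof}
By the \emph{list} of a lattice we mean the multiset of the lengths of its primitive vectors, taken up to sign. The list and the series $\theta$ determine each other. The hypothesis says that every number occurs twice as often in the list of $\Lambda$ as in that of $\Lambda'$. It also implies that the covolume of $\Lambda'$ is twice that of $\Lambda$.

We first put an arbitrary lattice, of covolume $\Delta$, in a normal form. After a symmetry, a shortest non-zero vector is $v=(a,-y)$ with $0\leq y\leq a$. The lattice points on the line $aq+yp=\Delta$ differ by multiples of $v$. Moving in the direction of $v$, let $w=(c-a,b)$ be the last one with $p\leq q$. Then $v,w$ is a basis, $w+v=(c,b-y)$, and
\begin{equation}\label{normal}
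b-y<c\leq b+a,\qquad \Delta=ab+y(c-a).
\end{equation}
From $a(b-y)+yc=\Delta>0$ we get $c>0$ and $b-y>-c$. Hence $\|w+v\|=c\geq a$, and consequently $\|w\|=b\geq a$. The vectors $v,\,w,\,w+v,\,w-v,\,w+2v$ have lengths
$$a,\quad b,\quad c,\quad b+y,\quad c+a.$$
Every other primitive vector $mw+nv$ with $m\geq1$ has length at least
\begin{equation}\label{rest}
\min\{\,b+2y,\ c+2a,\ \max(2c-a,2b-y)\,\}.
\end{equation}
To see this, use the second coordinate if $n<0$ and the first if $n>m$. If $0<n<m$, the vector is a positive combination of $w$ and $w+v$, whose coordinates are non-negative, so its length is at least $\|2w+v\|$. Note that \eqref{rest} is at least $\min(b+y,c)$. In particular the two smallest entries of the list are $a$ and $\min(b,c)$.

\begin{Claim}
Up to symmetry, $\Lambda$ is spanned by $(a,-x)$ and $(x,a)$, with $0\leq x\leq a$.
\end{Claim}

Put $\Lambda$ in normal form. All multiplicities in its list are even, so $\min(b,c)=a$.

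Suppose $c=a$. By \eqref{normal}, $y>0$ and $b<2a$. The entries not given by $v,w,w+v$ are at least $\min(b+y,2a,2b-y)$. This exceeds $b$ unless $b=y=a$. As $b$ must have even multiplicity, we get $b=y=a$ and $\Lambda=a\Z^2$.

Suppose $b=a<c$. If $y=0$, the length $a$ occurs three times unless $c=2a$, so again $\Lambda=a\Z^2$. If $y>0$, the entries not given by $v,w,w\pm v$ exceed $\min(c,a+y)$. Hence $c=a+y$ and $w=(y,a)$. This proves the claim.

\begin{Claim}
We have $x=0$ or $x=a$.
\end{Claim}

Suppose $0<x<a$. The lattice $\Lambda$ is invariant under a quarter-turn. So the list of $\Lambda'$ consists of the numbers $\max(ma+nx,|na-mx|)$, for coprime $m\geq1$ and $n\geq0$. The pairs $(1,0),(1,1),(1,2),(2,1),(1,3)$ give the five entries
$$a<a+x<\mu<2a+x\leq\mu',$$
where $\mu=\max(a+2x,2a-x)$ and $\mu'=\max(a+3x,3a-x)$. All other entries are at least $2a+x$. Let now $a,b,c,y$ be the normal form of $\Lambda'$. Then $\min(b,c)=a+x$ and
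\begin{equation}\label{covolume}
ab+y(c-a)=2a^2+2x^2.
\end{equation}

Suppose $c=a+x$. Then $b<c+y\leq2a+x$, so $b=\mu$. If $\mu=2a-x$, then \eqref{covolume} gives $y=a+2x>a$, which is impossible. So $x>a/2$, $b=a+2x$ and $\mu'=a+3x$. Now \eqref{covolume} gives $xy=x^2+(a-x)^2$, whence $y>x$. The vectors $v,w+v,w,w+2v$ account for the first four entries. All others are at least $\min(b+y,c+2a,2b-y)>a+3x$, so the entry $\mu'$ is missing.

Suppose $b=a+x$. Both $c$ and $b+y$ are at most $2a+x$, and the smaller of them is the third entry. Hence $\{c,b+y\}=\{\mu,2a+x\}$. If $c=2a+x$, the left side of \eqref{covolume} is
$$(a+x)(\mu-x)=\max\{(a+x)^2,\,2a^2-2x^2\}<2a^2+2x^2.$$
So $c=\mu$ and $y=a$. The left side of \eqref{covolume} is then $\max(a^2+3ax,2a^2)$, which forces $x=a/2$. In this case $2a+x=\mu'=5a/2$ must occur at least twice. But $c+a$ and \eqref{rest} both equal $3a$, so it occurs only once.

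This proves the second claim. The values $x=0$ and $x=a$ give $a\Z^2$ and $a\XX$.
\end{proof}

\Case{1}{Abelian and generalized dihedral groups}

By \eqref{theta} and Lemma~\ref{lattice1}, isospectral subgroups of $\TT$ are conjugate. The same holds for two groups $\Dih(A)$ and $\Dih(A')$, since the normalizer of $\TT$ preserves the coset $\TT\iota$.

Suppose that $\Dih(A)$ is isospectral to a subgroup of $\TT$. By Lemma~\ref{lattice2}, $\Lambda_A$ is $2m\Z^2$ or $m\XX$ for some $m\geq1$; that is, $A=Y_{m,m}$ or $A=Z_{m,m}$. Conversely,
$$\theta_{2m\Z^2}=1+\sum_{k\geq1}8k\,t^{2mk},\qquad\theta_{2m\XX}=1+\sum_{k\geq1}4k\,t^{2mk},$$
so $\Dih(Y_{m,m})$ is isospectral to $Z_{2m,2m}$. By \eqref{product}, $\Dih(Z_{m,m})$ is isospectral to $Z_{m,2m}$. For $m=1$ the groups of each pair are conjugate. For $m\geq2$ they are not isomorphic, since only the generalized dihedral one is generated by involutions. We obtain rows 1 and 2.

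\Case{2}{Reducible groups without invariant planes}

After conjugation $H\subset\pm\SO(3)$, so $\bar H$ is diagonal and $L$ is polyhedral. By Lemma~\ref{diagonal}, $H$ is one of $T$, $O$, $I$, $\pm T$, $\pm O$, $\pm I$, $W^+(A_3\times A_1)$.

A group isospectral to $T$, $O$ or $I$ fixes a non-zero vector and has a two-dimensional space of invariant quadratic forms. So it is conjugate to one of these three groups, and the order decides which.

We recall that a real reflection group $W$ with degrees $d_i$ has $M_W=\prod(1-t^{d_i})^{-1}$ and $M_{W^+}=(1+t^{\sum(d_i-1)})M_W$; see \cite{St}. The degrees of $A_3\times A_1$, $B_3\times A_1$ and $H_3\times A_1$ are $2,2,m,n$, with $(m,n)=(3,4)$, $(4,6)$ and $(6,10)$. Comparison with \eqref{product} gives rows 6, 7 and 8. These are the coincidences of \cite{BB}.

Finally $T=W^+(A_3)$, and $W(A_3)$ has degrees $1,2,3,4$ on $\R^4$. The even part of $1/((1-t)(1-t^3))$ is $(1+t^4)/((1-t^2)(1-t^6))$. Therefore
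$$M_{\pm T}=\frac{1+t^6}{(1-t^2)(1-t^4)}\cdot\frac{1+t^4}{(1-t^2)(1-t^6)}=M_{Z_{4,6}},$$
which is row 5.

Rows 5--8 have four different spectra, being distinguished by the order and by the presence of $-1$. The orders $24,48,120$ are not of the form $2m^2$ or $4m^2$. So by Case 1 no third group has one of these spectra.

\section{The quotient of $S^3$ by an irreducible group}\label{irreducible}

Let $H,H'\subset\SO(4)$ be irreducible and isospectral. By Proposition~\ref{kernels} we may assume that they have the same $L_K$, $R_K$ and $|Q|$. Either both contain $-1$ or neither does.

\Case{3}{$-1\in H$, $L_K=C_a$ and $R_K=C_b$}

A polyhedral group has no non-trivial cyclic normal subgroup. So if $L$ or $R$ is polyhedral, then so are $Q$, $L$ and $R$, and the kernels are trivial. By Lemma~\ref{diagonal}, $H$ is conjugate to $\pm W^+(A_4)$, and $|Q|=60$.

Otherwise we may assume that $L$ and $R$ preserve the line $\R i$, and that the kernels are rotations about it. The actions on this line give characters $\epsilon_1,\epsilon_2:Q\to\{\pm1\}$. They are different, since otherwise $i\otimes i\in\VV_1\otimes\VV_1=\HH_2$ would be invariant and $H$ would be reducible. Each projection embeds $Q$ in a group $\Or(2)/C_n\cong\Or(2)$, and $\ker\epsilon_1,\ker\epsilon_2$ are the rotation subgroups for the two embeddings. If $Q$ had elements of order greater than 2, they would generate both of these subgroups. Hence either $Q\cong C_2$ and exactly one of the characters is trivial, or $Q\cong C_2\times C_2$ and both are non-trivial.

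It follows that, after conjugation by an element of $\TT$, the group $\bar H$ is generated by $C_a\times C_b$ and by one or both of
\begin{equation}\label{generators}
(e^{\pi i/2a},\,j),\qquad(j,\,e^{\pi i/2b}).
\end{equation}
For $|Q|=4$ there is a single group. For $|Q|=2$ there are two, and by \eqref{indextwo} and \eqref{tau} they are isospectral only if $s_as_1=s_1s_b$. This means $a=b$, and then $\sigma$ conjugates one to the other. So $H$ and $H'$ are conjugate.

\Case{4}{$-1\in H$ and one kernel, say $R_K$, is not cyclic}

The group $N(R_K)/R_K$ is trivial, $C_2$ or $S_3$. So $Q$ is determined by its order, the subgroups of $N(R_K)/R_K$ isomorphic to $Q$ are conjugate, and all their automorphisms are induced by conjugation. The group $N(L_K)/L_K$ is one of the same three groups, or $\SO(3)$, or $\Or(2)$. Its subgroups isomorphic to $Q$ are also conjugate, except that $\Or(2)$ has two classes of subgroups of order 2. Hence $H$ and $H'$ are conjugate unless they are
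$$[C_{2a}/C_a,R/R_K]\quad\text{and}\quad[D_a/C_a,R/R_K],\qquad a\geq2,$$
where $R/R_K$ is $D_{2b}/D_b$ with $b\geq2$, or $O/T$. In the last case we put $b=2$. The two groups are not conjugate, since only the first has a cyclic projection. By \eqref{indextwo} and \eqref{tau} they are isospectral if and only if
\begin{equation}\label{signs}
(s_a-s_1)(s_b+s_1)=0.
\end{equation}
This holds for $a=b$, because $s_a^2=s_1^2=1$.

For $a\neq b$ we exhibit an $l$ with $s_b(l)=s_1(l)\neq s_a(l)$. If $a$ is odd and $b=a\pm1$, take $l\equiv0\bmod 2b$ and $l\equiv1\bmod a$. In the other cases take the even number among $a,a+1$ if $a<b$, and the odd number among $b,b+1$ if $a>b$. So \eqref{signs} is equivalent to $a=b$, and we obtain rows 3 and 4.

\Case{5}{$-1\notin H$}

By Remark~\ref{odd} the kernels are $C_a$ and $C_b$ with $a,b$ odd. The groups $\pm H$ and $\pm H'$ are isospectral, so by Case 3 we may assume that they are equal. If this group is $\pm W^+(A_4)$, then $H=H'$.

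Otherwise, as $a$ and $b$ are odd, we can replace the generators \eqref{generators} by $(i,j)$ and $(j,i)$. Both $H$ and $H'$ contain the unique lift of $C_a\times C_b$ of odd order. So they can differ only in the signs of the generators $\pm\Phi(i,j)$ and $\pm\Phi(j,i)$. Conjugation by $\Phi(1,i)$ changes only the first sign, and conjugation by $\Phi(i,1)$ only the second. Hence $H$ and $H'$ are conjugate.

\section{The non-orientable quotients}\label{nonorientable}

By Proposition~\ref{basic}(3) it remains to compare the angle measures of the extensions.

\begin{Proposition}\label{extensions}
Two extensions of the same finite group $H\subset\SO(4)$ with the same angle measure are conjugate.
\end{Proposition}

The proof occupies Cases 6--11. The extensions themselves are classical (\cite{DV}, \cite{CS}), and those in Cases 6--8 correspond to wallpaper groups, as in \cite{RR}. We derive them again because we need their measures.

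Let $G$ be an extension of $H$. An element of $G\setminus H$ exchanges the two factors, so the pairs $(L,L_K)$ and $(R,R_K)$ are conjugate in $\SO(3)$.

Suppose first that $L=C_n$ with $n\geq2$, or $L=D_n$ with $n\geq3$, or $(L,L_K)=(D_2,C_2)$. Then the pair $(L,L_K)$ has a distinguished axis, and so has $(R,R_K)$. The rotations about these axes form a maximal torus, which is normalized by every extension of $H$. We may assume that it is $\TT$, and we put $A=H\cap\TT$. Modulo $\TT$, the orientation-preserving part of the normalizer consists of $1$, $\iota$, and two elements which exchange the coordinate planes. The last two are conjugate under any orientation-reversing element. So $H=A$, or $H=\Dih(A)$ after conjugation by $\TT$, or $|H/A|=4$.

If $G$ contains some $\rho_{\alpha,\beta}$, then $A$ is $Z_{m,n}$ or $Y_{m,n}$. Indeed, let $m,n$ be the orders of the intersections of $A$ with the two coordinate circles. For $(\gamma,\delta)\in A$ we have $(\gamma,\bar\delta)\in A$, so $\gamma^{2m}=\delta^{2n}=1$, and $\gamma^m=1$ if and only if $\delta^n=1$.

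The element $\rho_{\alpha,\beta}$ has $\lambda=\alpha$ and square $(\alpha^2,1)$. The element $\rho_{\alpha,\beta}\iota$ has $\lambda=\beta$ and square $(1,\beta^2)$. Conjugation by $(\gamma,\delta)\in\TT$ acts by
\begin{equation}\label{conj}
\rho_{\alpha,\beta}\mapsto\rho_{\alpha,\delta^2\beta},\qquad\iota\mapsto(\gamma^2,\delta^2)\iota.
\end{equation}
The elements of $\TT\kappa^{\pm1}$ have trace zero, so $\lambda=\pm i$. We put $\zeta_m=e^{\pi i/m}$.

\Case{6}{$H=A$}

Since $\kappa^2=\iota$, the group $G$ is $\langle A,\rho_{\alpha,\beta}\rangle$, or the analogous group with the roles of $z_1$ and $z_2$ exchanged. In the first situation $\alpha^{2m}=1$. We can change $(\alpha,\beta)$ by an element of $A$, and then make $\beta=1$ by \eqref{conj}.

For $A=Z_{m,n}$ we are left with $\rho_{1,1}$ and $\rho_{\zeta_m,1}$, with measures $U_m$ and $V_m$. The exchange of the roles gives $U_n$ and $V_n$. For $A=Y_{m,n}$ we are left with $\rho_{1,1}$, with measure $U_{2m}$, and the exchange gives $U_{2n}$. For a given $A$, two of these measures agree only if $m=n$, and then exchanging $z_1$ and $z_2$ conjugates the two groups.

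\Case{7}{$H=\Dih(A)$}

If $G$ meets $\TT\kappa$, it is conjugate to $\langle A,\kappa\rangle$ and $\nu_G=V_2$. Otherwise $G=\langle H,\rho_{\alpha,\beta}\rangle$ with $\alpha^{2m}=\beta^{2n}=1$, and every such $(\alpha,\beta)$ gives an extension.

For $A=Z_{m,n}$ there are four groups, given by $\alpha\in\{1,\zeta_m\}$ and $\beta\in\{1,\zeta_n\}$. Their measures are
\begin{equation}\label{four}
\frac{U_m+U_n}2,\quad\frac{U_m+V_n}2,\quad\frac{V_m+U_n}2,\quad\frac{V_m+V_n}2.
\end{equation}
These have different masses at 1, except for the two middle ones when $m=n$, and those two groups are conjugate. One of the measures \eqref{four} equals $V_2$ only if $m=n=2$. But $\Dih(Z_{2,2})=\pm D_2$ has no distinguished axis and belongs to Case 10.

For $A=Y_{m,n}$ we may take $\alpha=1$ and $\beta\in\{1,\zeta_n\}$. The two groups are conjugate, by \eqref{conj} with $(\gamma^2,\delta^2)=(\zeta_m,\zeta_n)\in A$. Their measure is $(U_{2m}+U_{2n})/2\neq V_2$.

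\Case{8}{$|H/A|=4$}

After conjugation by $\TT$ we have $G=\langle A,\kappa,\rho_{\alpha,\beta}\rangle$. Here $A$ is $Z_{m,m}$ or $Y_{m,m}$, and $\alpha^{2m}=\beta^{2m}=1$. Moreover $A$ contains
$$(\kappa\rho_{\alpha,\beta})^2=(\alpha\beta,\overline{\alpha\beta}).$$
For $A=Z_{m,m}$ this gives $\alpha^m=\beta^m$. So there are two groups, with the different measures $(U_m+V_2)/2$ and $(V_m+V_2)/2$.

For $A=Y_{m,m}$ the group $G$ is determined by the sign $(\alpha\beta)^m$. The elements of $G\cap\SO(4)$ exchanging the coordinate planes are the $\kappa\rho_{\alpha',\beta'}$ with $(\alpha',\beta')\in(\alpha,\beta)A$, and their conjugates by $\kappa$. One of them is an involution if and only if $(\alpha\beta)^m=1$. So the sign is determined by $H$.

\medskip

In the remaining cases $L$ is $C_1$, $D_2$, $T$, $O$ or $I$, and $L_K\neq C_2$.

\Case{9}{$L_K=L$ and $-1\in H$}

We may assume $\bar H=L\times L$. The normalizer of $H$, modulo $H$, is the wreath product $(N(L)/L)\wr C_2$. Its involutions exchanging the factors are the elements $(x,x^{-1})\sigma$, and they are all conjugate to $\sigma$. So there is one extension up to conjugacy.

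\Case{10}{$L_K$ is trivial}

We go through the groups of Lemma~\ref{diagonal}. The trivial group has the two extensions $\langle-\sigma\rangle$ and $\langle\sigma\rangle$, with measures $U_1$ and $V_1$. The group $\{\pm1\}$ belongs to Case 9.

Let $H=L$ be $D_2$, $T$, $O$ or $I$. The fixed line of $H$ is unique, so $G\subset\Or(3)\times\Or(1)$. Hence $G\setminus H$ is $\{(r,-1)\mid r\in X\}$ or $\{(-r,1)\mid r\in X\}$, where $X$ is $L$, or $D_4\setminus D_2$, or $O\setminus T$, up to conjugacy. The first set contains one reflection if $X=L$ and none otherwise. The second contains one for each half-turn in $X$. So the numbers of reflections are $1,0,3,2$ for $D_2$; $1,0,3,6$ for $T$; $1,9$ for $O$; and $1,15$ for $I$. They distinguish the extensions.

The group $H=\pm D_2=\Dih(Z_{2,2})$ consists of the diagonal matrices of $\SO(4)$. Its normalizer is $W(B_4)$. The determinant and the action on the coordinate axes identify $W(B_4)/H$ with $\{\pm1\}\times S_4$. So there are three classes of extensions. They are realized by the groups $\langle H,\rho_{\alpha,\beta}\rangle$, whose measures \eqref{four} are $U_2,U_4,V_2$.

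For $H=\pm L$ with $L$ polyhedral, the invariant line is unique, and $G\setminus H=\{\pm(r,-1)\mid r\in X\}$ for a coset $X$ of $L$ in $N(L)$. So the only extensions of $\pm O$ and $\pm I$ are $W(B_3\times A_1)$ and $W(H_3\times A_1)$. For $\pm T$ there are two. The set $X=T$ has $1,8,3$ rotations of angles $0,2\pi/3,\pi$, and gives $U_6$. The set $X=O\setminus T$ gives $U_4$.

The normalizer of $H=W^+(A_3\times A_1)$ lies in that of $\pm H=\pm O$, which has order 96. So there are two extensions: $W(A_3\times A_1)$, and the group obtained from it by changing the sign of the orientation-reversing elements.

A reflection group with degrees $2,2,m,n$ is isospectral to the reflection group $\langle\Dih(Z_{m,n}),\rho_{1,1}\rangle$, which has the same degrees. So its measure is $(U_m+U_n)/2$ by Proposition~\ref{basic}. This gives the measures of the three reflection groups just found. The change of sign replaces $\lambda$ by $-\lambda$, so the second extension of $W^+(A_3\times A_1)$ has the different measure $(V_3+U_4)/2$.

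Finally, $W^+(A_4)$ is absolutely irreducible and has automorphism group $S_5=W(A_4)$. So its normalizer, and that of $\pm W^+(A_4)$, is $\pm W(A_4)$. Hence $\pm W^+(A_4)$ has one extension, and $W^+(A_4)$ has the two extensions $W(A_4)$ and $\{(\det g)g\mid g\in W(A_4)\}$. The second contains no reflection, since no element of $W(A_4)$ has trace $-2$.

\Case{11}{$L/L_K$ is $O/D_2$, $O/T$ or $T/D_2$}

Here $-1\in H$. Put $S=O/L_K$. We may assume that $L_K=R_K$ and that $Q$ is the diagonal copy of $L/L_K$ in $S\times S$. The extensions correspond to the cosets $Q(x,y)\sigma$ in $S\wr C_2$ such that $y^{-1}x$ centralizes $L/L_K$ and $(xy,yx)\in Q$. The reflections of $\R^4$ are the maps $h\mapsto-p\bar hp$. So the reflections in $G$ correspond to the $r\in O$ for which $(r,r^{-1})\sigma$ maps to the given coset.

For $O/D_2$ we get $x=y$, and there is one extension. For $O/T$ there are two, with 24 and 0 reflections. For $T/D_2$, the permutations $x,y\in S_3$ commute and have the same parity. If they are even, the coset is conjugate to $Q\sigma$ under $C_3\times C_3$, and there are 4 reflections. If they are odd, then $x=y$, the coset is unique, and there are 12 reflections. This completes the proof of Proposition~\ref{extensions}.

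\subsection{Summary: proof of Theorem~\ref{main}}

By Proposition~\ref{basic}, the spectrum tells whether a group lies in $\SO(4)$ and whether it is reducible. Cases 1--5 prove the theorem for subgroups of $\SO(4)$, including the absence of triples.

By Propositions~\ref{basic} and~\ref{extensions}, two extensions are isospectral and not conjugate exactly when they extend the two groups of a row and have the same measure. Each group has at most one class of extensions with a given measure, so again there are no triples. It remains to find the common measures.

The groups of rows 3 and 4 have non-isomorphic kernels, hence no extensions. The groups $Z_{m,n}$, $\Dih(Z_{m,n})$ and $\Dih(Y_{m,m})$ have respectively $L=C_{\mathrm{lcm}(m,n)}$, $L=D_{\mathrm{lcm}(m,n)}$ and $(L,L_K)=(D_m,C_m)$. So those appearing in the table fall under Cases 6 and 7, except for $\Dih(Z_{2,2})$, which is in Case 10. The measures found are as follows.
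$$
\begin{array}{c|c|c}
\text{row} & \text{extensions of }H_1 & \text{extensions of }H_2\\ \hline
1 & U_{2m},\ V_{2m} & U_{2m},\ V_2\\
2 & U_m,\ V_m,\ U_{2m},\ V_{2m} & U_m,\ U_{2m},\ V_m,\ V_2\\
5 & U_4,\ V_4,\ U_6,\ V_6 & U_4,\ U_6
\end{array}
$$
Since $m\geq2$, the common measures are those of Table~\ref{pairs}. In rows 6--8, the table lists all the measures found for $H_2$ in Case 10, and each of them occurs for $H_1$ by \eqref{four}. \qed

\subsection{Some consequences of the classification}\label{last}

\begin{Example}\label{eight}
Row 2 with $m=2$ consists of $Z_{2,4}\cong\Z/2\times\Z/4$ and the group $(\Z/2)^3$ of the diagonal matrices in $\SO(4)$. Both have Molien series $(1+t^4)/(1-t^2)^4$. The singular set of the first quotient is a Hopf link with indices 2 and 4. That of the second is the 1-skeleton of a tetrahedron, with all indices equal to 2.
\end{Example}

\begin{Example}
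In row 2, the extension of $H_2$ with measure $U_m$ is a reflection group, while the extension of $H_1$ is not. A complex group which is not a reflection group but has the Molien series of one appears in Stanley \cite{St}.
\end{Example}

\begin{Corollary}
For every $d\geq3$, the largest volume of a pair of isospectral non-isometric spherical $d$-orbifolds is $\mathrm{vol}(S^d)/8$.
\end{Corollary}

\begin{proof}
The inclusion $\Or(4)\subset\Or(d+1)$ divides the Molien series by $(1-t)^{d-3}$. So the two non-isomorphic groups of Example~\ref{eight} are isospectral for all $d\geq3$. On the other hand, for every $d$, isospectral subgroups of $\Or(d+1)$ of order at most 7 are conjugate \cite[Theorem 4.1]{AL}.
\end{proof}

\begin{Corollary}
An orientable spherical 3-orbifold whose underlying space is not the 3-sphere is determined by its spectrum among spherical 3-orbifolds. In particular, isospectral orientable spherical 3-orbifolds have homeomorphic underlying spaces.
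\end{Corollary}

\begin{proof}
We check that all the groups of Table~\ref{pairs} give the underlying space $S^3$. Outside rows 3 and 4, they are generated by elements with fixed points in $S^3$. So the underlying space is a simply connected closed 3-manifold \cite{A}, hence $S^3$ by the Poincar\'e conjecture.

For rows 3 and 4 we use the Seifert invariants in \cite[Table 4]{MS}. The groups $H_1$ belong to Family 4 with $n=m$ and to Family 8 with $m=2$. In the first case the underlying Seifert manifold has Euler number $-1/2$ and one exceptional fiber, of order 2. In the second it has Euler number $-1/6$ and two exceptional fibers, of orders 2 and 3. Both fiber over $S^2$, so they are lens spaces with trivial first homology. The groups $H_2$ belong to Family 13bis with $n=m$ and to Family 16 with $m=2$. The base is a disc, and the only cone point which can occur has invariant $0/2$, so it does not affect the underlying space. This space is then $S^3$ by \cite[Subsection 5.2]{MS}.
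\end{proof}

\begin{Corollary}
Two non-isometric spherical 3-orbifolds are isospectral for the Hodge Laplacian on 1-forms if and only if they form one of the seven pairs given by rows 6, 7 and 8.
\end{Corollary}

\begin{proof}
On $S^3$ the exact eigenforms are $d\HH_k$, with eigenvalue $k(k+2)$, for $k\geq1$. The coexact eigenspaces $E_k$ have eigenvalue $(k+1)^2$ and satisfy $\HH_k\otimes\R^4\cong\HH_{k+1}\oplus\HH_{k-1}\oplus E_k$, for $k\geq1$; see \cite{IT}. The two sets of eigenvalues are disjoint. So the spectrum on 1-forms determines $M_G$, and also the dimension of the invariants in $E_1\cong\mathfrak{so}(4)$.

In rows 1--5 the group $H_2$ has no non-zero invariant in $\mathfrak{so}(4)$, because neither of its projections is cyclic. The group $H_1$ and its extensions commute with a circle. So these rows give no pairs.

The decomposition above also shows that the spectrum on 1-forms is determined by $M_G$ together with
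$$B_G(t)=\frac1{|G|}\sum_{g\in G}\frac{\operatorname{tr}g}{\det(1-tg)}.$$
For a reflection group $B_W=M_W\sum t^{d_i-1}$, by Solomon's theorem \cite{So}. As in \eqref{split}, $B_W$ determines separately the sums over $W^+$ and over $W\setminus W^+$. Changing the sign of the elements of $W\setminus W^+$ turns the second sum $F(t)$ into $-F(-t)$. Each of the seven pairs consists of two reflection groups with equal degrees, or of their subgroups $W^+$, or of the groups obtained from them by this change of sign. Hence the two groups of each pair have the same $B_G$.
\end{proof}

\end{document}
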